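# The control must reach the boundary: null controllability of the stochastic heat equation with one control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study null controllability of $dy=(\Delta y+1_\omega u)\,dt+b(x)y\,dW$ on a bounded domain $G\subset\mathbb R^d$ with Dirichlet conditions. On the torus, analyticity of $b$ is known to suffice for every control region. We show that the boundary changes the answer. Let $d\ge2$, let $\partial G$ be analytic, and let $b$ be analytic and nonconstant. The equation is null controllable at every time if $\omega$ reaches each component of $\partial G$, and at no time if $\overline\omega$ misses one of them. In particular, an interior control region works only for constant $b$. We also give the criterion for $d=1$, and show that failure is generic among smooth coefficients. The obstruction follows from a Carleman estimate with a time-only weight, in which time counts iterated Itô integrations.

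## 1. Introduction

Let $G\subset\mathbb R^d$ be a bounded connected open set with $C^\infty$ boundary and outer normal $\nu$. Let $\omega\subset G$ be open and nonempty, and let $b\in L^\infty(G;\mathbb R)$. Let $W$ be a real Brownian motion with augmented natural filtration $(\mathcal F_t)_{t\ge0}$. Consider

$$
dy=(\Delta y+1_\omega u)\,dt+b\,y\,dW,\qquad y|_{\partial G}=0,\qquad y(0)=y_0\in L^2(G). \tag{1.1}
$$

A *control* is a progressively measurable $L^2(\omega)$-valued process with $\|u\|^2=\mathbb E\int_0^T\|u(t)\|_{L^2}^2dt<\infty$. We extend it by zero outside $\omega$. The equation is *null controllable at time $T$* if for every $y_0$ some control gives $y(T)=0$ almost surely.

### Previous results

For $b=0$, null controllability holds for all $\omega$ and $T$ (Lebeau–Robbiano [11], Fursikov–Imanuvilov [6]). The question for space-dependent $b$ goes back to Sîrbu–Tessitore [19] and Barbu–Răşcanu–Tessitore [4]. Lü and Zhang conjectured a positive answer for all bounded coefficients [17, §12.2]. The best results known to us are the following.

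* Tang and Zhang [20] proved null controllability with a second control, acting in the diffusion on all of $G$.
* With one control on a bounded domain, Lü [15] treated coefficients independent of $x$. Hernández-Santamaría, Le Balc'h and Peralta [7] treated noises that are diagonal in the Dirichlet eigenbasis.
* Lü and Wang [16] proved null controllability on the flat torus for analytic coefficients, from any set of positive measure. Further results on the torus are due to Liu and Wu [14] and to Hernández-Santamaría and Peralta [8]. Lü and Wang point out that their argument does not apply directly to domains with boundary.
* Huang and Liu [9] disproved the general conjecture, on an interval and on tori. Their $b$ is a nonnegative bump function supported away from $\omega$, so it is not analytic.

These results leave bounded domains open even for $b(x)=x$ on an interval. More generally, [8] asks for which noise coefficients one localized control suffices. We answer this for analytic $b(x)$ on bounded domains.

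### New results

Let $\Gamma$ be a connected component of $\partial G$. We use three terms.

* $\omega$ **reaches** $\Gamma$ if $\omega\supset G\cap B$ for some ball $B$ centred on $\Gamma$.
* $\omega$ **avoids** $\Gamma$ if $\overline\omega\cap\Gamma=\emptyset$.
* $b$ is **even along** $\Gamma$ if, at every $p\in\Gamma$, the Taylor series of $b$ is invariant under reflection in the tangent hyperplane at $p$. For $d=1$ this means that all odd derivatives vanish at the endpoint $\Gamma$.

**Theorem 1.1.** *Let $\partial G$ be real analytic, and let $b$ be real analytic near $\overline G$. Call a component of $\partial G$ active if $b$ is not even along it.*

1. *If $\omega$ reaches every active component, then (1.1) is null controllable at every $T>0$, with $\|u\|\le Ce^{C/T}\|y_0\|$.*
2. *If $\omega$ avoids some active component, then (1.1) is not null controllable at any $T>0$.*
3. *If $d\ge2$ and $b$ is not constant, then every component is active.*

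*Parts 2 and 3 need only a $C^\infty$ boundary. In particular, for $d\ge2$ and $\overline\omega\subset G$, equation (1.1) is null controllable if and only if $b$ is constant.*

The negative results need only the following local hypothesis.

**(H)** $\omega$ avoids $\Gamma$. For some open neighbourhood $\mathcal N$ of $\Gamma$, the function $b$ is $C^\infty$ on $\overline G\cap\mathcal N$ and belongs to a Gevrey class of some order $s<\infty$ on compact subsets of $G\cap\mathcal N$.

**Theorem 1.2.** *Assume (H). If (1.1) is null controllable at some time, then $b$ is even along $\Gamma$. If also $d\ge2$, all derivatives of $b$ of positive order vanish at every point of $\Gamma$ with nonzero Gauss curvature.*

**Theorem 1.3 (backward uniqueness despite the control).** *Assume (H) and $\partial_\nu b\not\equiv0$ on $\Gamma$. Let $G_\Gamma$ be the component of $G\setminus\overline\omega$ adjacent to $\Gamma$. If a solution of (1.1), with any control, satisfies $y(T)=0$ a.s., then $y(t)=0$ on $G_\Gamma$ a.s. for every $t\in[0,T]$.*

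For example, take $G=(0,1)$, $b(x)=x$ and $\omega=(\epsilon,1-\epsilon)$. A state can then be driven to zero only if it already vanishes outside $\omega$.

**Corollary 1.4.** *Suppose $\omega$ avoids a component of $\partial G$, and let $l\in\{0,1,\dots,\infty\}$. The set of $b\in C^l(\overline G)$ for which (1.1) is null controllable at some time is meagre.*

Theorem 1.1 does not cover the borderline case in which $\overline\omega$ meets an active component that $\omega$ does not reach, for instance at a single point of tangency.

### Method and credit

The starting point is the idea used by Liao and Lü [12, Theorem 2.1] for mean field games with common noise, following Klibanov and Averboukh [10]. One conjugates the equation by a weight depending only on time and multiplies by the symmetric part of the resulting operator. This produces a square plus an exact differential, so terminal data control the solution. The idea is closely related to logarithmic convexity [1].

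It cannot be applied to (1.1) directly, because the control is an arbitrary source. We apply a discrete version to the moments of $y$ against iterated Itô integrals. The kernels of these integrals form a high-pass filter. The filter keeps the singularity that multiplication by $b$ creates at $\Gamma$, and almost removes the influence of the control.

Huang and Liu [9] already test against products of Brownian increments, using the Davies–Gaffney bound and time steps with divergent sum. They rely on the positivity of $b$ and on its vanishing near $\omega$. Here the Carleman estimate replaces the first property and the filter replaces the second.

For the positive result we follow the scheme of [16]. We replace translations by flows tangent to the boundary, in the spirit of Angenent's parameter trick [2].

## 2. A discrete Carleman estimate

**Lemma 2.1.** *Let $0\le K_1\le\dots\le K_N$ be bounded self-adjoint operators on a real Hilbert space, and let $q>0$. For all vectors $w_0,\dots,w_N$,*

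$$
\begin{aligned}
&\langle (K_1-q)w_0,w_0\rangle+\sum_{n=1}^Nq^{1-2n}\|(K_n-q)w_{n-1}\|^2\\
&\qquad\le q^{-2N}\langle (K_N-q)w_N,w_N\rangle+\sum_{n=1}^Nq^{1-2n}\|w_n-K_nw_{n-1}\|^2 .
\end{aligned}
$$

*Proof.* For self-adjoint $L$, expanding both sides shows that

$$
\|\xi'-L\xi\|^2+\langle(L-1)\xi',\xi'\rangle-\langle(L-1)\xi,\xi\rangle=\|(L-1)\xi\|^2+\langle L(\xi'-\xi),\xi'-\xi\rangle .
$$

Take $L=K_n/q$, $\xi=q^{1-n}w_{n-1}$ and $\xi'=q^{-n}w_n$. Drop the last term, which is nonnegative. Sum over $n$, use $K_n\le K_{n+1}$, and multiply by $q$. ∎

## 3. Deterministic preliminaries

Let $H=L^2(G)$, with norm $\|\cdot\|$. Let $A=-\Delta$ with Dirichlet conditions, and let $S(t)=e^{-tA}$. By elliptic regularity,

$$
D(A^j)=\{v\in H^{2j}(G):\Delta^iv|_{\partial G}=0\text{ for }0\le i<j\},
$$

and $\|A^jv\|$ is equivalent to the $H^{2j}$ norm on this space. Also $D(A^{1/2})=H_0^1(G)$. Put $\mathcal D=\bigcap_jD(A^j)$. For $h\in L^1(0,\infty)$ write $\hat h(A)=\int_0^\infty h(t)S(t)\,dt$.

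In Sections 3 and 4 we assume (H). We may take $s>1$.

Let $\rho=\operatorname{dist}(\cdot,\Gamma)$. Fix $r>0$ such that $\{x\in\overline G:\rho\le6r\}$ lies in $\mathcal N$ and meets neither $\overline\omega$ nor $\partial G\setminus\Gamma$. Choose Gevrey cutoffs of order $s$ with

$$
\chi_0=1\text{ on }\{\rho\le r\},\quad \operatorname{supp}\chi_0\subset\{\rho\le2r\},\qquad
\chi=1\text{ on }\{\rho\le4r\},\quad \operatorname{supp}\chi\subset\{\rho\le5r\}.
$$

Set

$$
\beta=\chi b,\qquad\beta_0=\chi_0b,\qquad\beta_1=\beta-\beta_0 .
$$

All three functions lie in $C^\infty(\overline G)$. Moreover $\beta_1$ is Gevrey of order $s$, with compact support in $G\setminus\overline\omega$.

### 3.1 Heat estimates

We use the Davies–Gaffney bound [5]: for measurable $E,F\subset G$,

$$
\|1_ES(t)1_F\|\le e^{-\operatorname{dist}(E,F)^2/(4t)}. \tag{3.1}
$$

**Lemma 3.1.** *(a) Let $\zeta\in C^\infty(\overline G)$ and $\operatorname{dist}(\operatorname{supp}\zeta,F)\ge D>0$. Then, for all $j$ and $t>0$,*

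$$
\|\zeta S(t)1_Fg\|_{H^j}\le C_je^{-D^2/(16t)}\|g\|.
$$

*(b) There is $C$ such that, for all $m\ge1$ and $0<t\le1$,*

$$
\|A^m(\beta_1S(t)g)\|\le C^mm^{2sm}t^{-m-d}\|g\|.
$$

*If $g\in L^2(\omega)$, the factor $t^{-m-d}$ can be omitted.*

*Proof.* (a) Let $O$ be the set of points of $G$ at distance less than $D/2$ from $\operatorname{supp}\zeta$. Extend $v=S(t)1_Fg$ by zero to $t<0$. It solves the heat equation in $\mathbb R\times O$, with zero Dirichlet data on $\partial G$. Local parabolic regularity up to the boundary gives $\|\zeta v(t)\|_{H^j}\le C_j\|v\|_{L^2((t-1,t)\times O)}$. Now use (3.1).

(b) A solution of the heat equation in $(t-\ell^2,t]\times B_\ell(x)$ satisfies the classical analyticity estimate

$$
|\partial_x^\alpha v(t,x)|\le C^{|\alpha|+1}|\alpha|!\,\ell^{-|\alpha|-d/2}\sup_\sigma\|v(\sigma)\|_{L^2(B_\ell(x))}.
$$

Apply it on $\operatorname{supp}\beta_1$ with $\ell=\ell_0\sqrt t$, where $\ell_0>0$ is small and fixed, and use Leibniz's rule. If $g\in L^2(\omega)$, extend by zero to negative times and take $\ell=\ell_0$. ∎

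### 3.2 The boundary defect

Until the end of Section 4 we assume

$$
\beta\mathcal D\not\subset\mathcal D. \tag{3.2}
$$

Let $k$ be the largest integer with $\beta\mathcal D\subset D(A^k)$. Clearly $k\ge1$. When $\beta v\in H^{2k+2}(G)$, define

$$
\mathcal Bv=\Delta^k(\beta v)|_\Gamma .
$$

By maximality of $k$, the map $\mathcal B$ is not identically zero on $\mathcal D$.

Let $\mathcal X$ be the set of vectors of the form

$$
v=S(\sigma_0)g+\int_0^\infty S(\sigma)f(\sigma)\,d\sigma,\qquad\sigma_0>0,\quad g\in H,\quad f\in L^1(0,\infty;L^2(\omega)).
$$

For $0<\delta\le\sigma_0$, the semigroup property gives

$$
v=S(\delta)g_\delta+\int_0^\delta S(\sigma)f(\sigma)\,d\sigma,\qquad\|g_\delta\|\le\|g\|+\|f\|_{L^1}. \tag{3.3}
$$

Here $S(\delta)g_\delta\in\mathcal D$. By Lemma 3.1(a), $\chi S(\delta)g_\delta\to\chi v$ in every $H^j$ as $\delta\to0$. Hence $\beta v\in C^\infty(\overline G)\cap D(A^k)$. It follows that, for $v\in\mathcal X$,

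$$
\mathcal Bv=0\ \Longrightarrow\ \beta_0v\in D(A^{k+1}),\qquad\quad
\mathcal Bv\ne0\ \Longrightarrow\ \beta v\notin D(A^{k+1/2}). \tag{3.4}
$$

### 3.3 A high-pass filter

Let $\Lambda$ be a large parameter. Set

$$
\gamma=\frac1{4s+2}<\frac16,\qquad m=\lfloor\Lambda^\gamma\rfloor,\qquad
\phi(\lambda)=\Big(\frac{\lambda}{\lambda+\Lambda/m}\Big)^m\frac{\Lambda}{\lambda+\Lambda},\qquad\Phi=\phi(A).
$$

For $a>0$, the quantity $(1+a/j)^j$ increases with $j$ and is at most $e^a$. Taking $a=\Lambda/\lambda$, we obtain for $\lambda>0$

$$
0\le\phi\le1,\qquad\phi(\lambda)\le(j\lambda/\Lambda)^j\ \ (1\le j\le m),\qquad\phi\ge\frac1{3e}\ \text{ on }[\Lambda,2\Lambda]. \tag{3.5}
$$

**Lemma 3.2.** *For large $\Lambda$ there is a real, bounded, piecewise continuous function $h$, supported in $[0,\Lambda^{-1/2}]$, such that*

$$
\|h\|_{L^1}\le2m,\qquad\|h\|_{L^2}^2\le m\Lambda,\qquad\|\hat h(A)-\Phi^2\|\le e^{-m}.
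$$

*Proof.* The rational function $\phi^2$ vanishes at infinity, so it is the Laplace transform of a real exponential polynomial $h_\infty$. Its poles lie to the left of the line $\operatorname{Re}\lambda=-\Lambda/(2m)$. On this line $|\lambda|=|\lambda+\Lambda/m|$, so

$$
|\phi(\lambda)|^2\le\frac{\Lambda^2}{\Lambda^2/4+(\operatorname{Im}\lambda)^2}.
$$

Laplace inversion along the line gives $|h_\infty(t)|\le\Lambda e^{-\Lambda t/(2m)}$.

Let $h=h_\infty1_{[0,\Lambda^{-1/2}]}$. The first two bounds follow by integration. Since $m^3\le\Lambda^{1/2}$, the discarded tail has $L^1$ norm at most $2me^{-m^2/2}\le e^{-m}$. ∎

We measure errors with the seminorm, possibly infinite,

$$
[v]=\|\beta_0v\|_{H^{2k+2}}+\|\Phi\beta_1v\|.
$$

Note that $\|\Phi\beta v\|\le[v]$. Fix $c=\min(1/2,\,r^2/32)$.

**Lemma 3.3.** *Let $\Lambda$ be large and $1/m\le\delta\le1/2$. The following bounds hold with $C$ independent of $\Lambda$ and $\delta$.*

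*(a) If $t\in[\delta,2\delta]$, then $\|\Phi\beta_1S(t)g\|\le e^{-m}\|g\|$ and $[S(t)g]\le C\delta^{-k-1}\|g\|$.*

*(b) If $t\in[\delta,2\delta]$ and $g=0$ on $\{\rho<3r\}$, then $[S(t)g]\le Ce^{-c/\delta}\|g\|$.*

*(c) If $t\in(0,2\delta]$ and $g\in L^2(\omega)$, then $[S(t)g]\le Ce^{-c/\delta}\|g\|$.*

*Proof.* In all three cases, Lemma 3.1(b) and (3.5) with $j=m$ give

$$
\|\Phi\beta_1S(t)g\|\le m^d\big(Cm^{2s+2}/\Lambda\big)^m\|g\|\le e^{-m}\|g\|,
$$

because $m^{2s+2}\le\Lambda^{2/3}$. Also $e^{-m}\le e^{-c/\delta}$. For the term $\|\beta_0S(t)g\|_{H^{2k+2}}$, use $\|A^{k+1}S(t)\|\le Ct^{-k-1}$ in (a), and Lemma 3.1(a) with $D=r$ in (b) and (c). ∎

## 4. Backward propagation of the boundary defect

Fix a solution of (1.1) with $y(T)=0$ a.s. Extend $y$ and $u$ by zero for $t>T$. Then, for all $t\ge0$,

$$
y(t)=S(t)y_0+\int_0^tS(\sigma)u(t-\sigma)\,d\sigma+\int_0^tS(t-\sigma)by(\sigma)\,dW(\sigma). \tag{4.1}
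$$

### 4.1 Moments against iterated integrals

Let $\mathcal P$ be the space of real progressively measurable processes with $\|\psi\|^2=\mathbb E\int_0^\infty\psi^2dt<\infty$. Let $h$ be bounded, piecewise continuous and supported in $[0,\ell]$. For $\psi\in\mathcal P$ put

$$
Y\psi=\mathbb E\int_0^\infty\psi(t)y(t)\,dt\in H,\qquad
J_h\psi(t)=\int_0^th(t-\sigma)\psi(\sigma)\,dW(\sigma).
$$

The map $Y:\mathcal P\to H$ is bounded. The process $J_h\psi$ is adapted and mean-square continuous, so we may take a progressive version. Itô's isometry gives $\|J_h\psi\|=\|h\|_{L^2}\|\psi\|$.

**Lemma 4.1.** *There is $f:(0,\ell)\to L^2(\omega)$ with $\|f(\sigma)\|\le\|u\|\,\|J_h\psi\|$ such that*

$$
YJ_h\psi=\hat h(A)\,b\,Y\psi+\int_0^\ell S(\sigma)f(\sigma)\,d\sigma .
$$

*Proof.* Multiply (4.1) by $J_h\psi(t)$, take expectations, and integrate over $t>0$.

The first term gives zero, because $J_h\psi(t)$ has mean zero. By Itô's isometry, the third term gives

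$$
\int_0^\infty\!\!\int_0^th(t-\sigma)S(t-\sigma)\,b\,\mathbb E[\psi(\sigma)y(\sigma)]\,d\sigma\,dt=\hat h(A)\,b\,Y\psi .
$$

The second term gives $\int_0^\infty S(\sigma)f(\sigma)\,d\sigma$, where

$$
f(\sigma)=\int_\sigma^\infty\mathbb E[J_h\psi(t)\,u(t-\sigma)]\,dt .
$$

The bound on $f$ is Cauchy–Schwarz. If $\sigma>\ell$, then $u(t-\sigma)$ is $\mathcal F_{t-\ell}$-measurable, while $\mathbb E[J_h\psi(t)\mid\mathcal F_{t-\ell}]=0$. Hence $f(\sigma)=0$. ∎

The last step says that an adapted control has at most time $\ell$ to react to the noise being tested.

From now on $h$ is the kernel of Lemma 3.2. Put

$$
\pi_\delta=\delta^{-1}1_{[\delta,2\delta]},\qquad R_\delta=\hat\pi_\delta(A)=\int_1^2S(\delta t)\,dt .
$$

As self-adjoint operators, $S(2\delta)\le R_\delta\le S(\delta)$, and $R_\delta$ increases as $\delta$ decreases.

**Lemma 4.2.** *Let $\Lambda$ be large and $1/m\le\delta\le1/2$. Let $\psi\in\mathcal P$ and $\psi^+=J_{\pi_\delta}J_h\psi$. Then $\|\psi^+\|\le\Lambda\|\psi\|$, $Y\psi^+\in\mathcal X$, and*

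$$
\big[\,Y\psi^+-R_\delta\,\beta\Phi^2\beta\,Y\psi\,\big]\le C\Lambda e^{-c/\delta}\|\psi\|,
$$

*with $C$ independent of $\Lambda,\delta,\psi$. If $\psi$ vanishes on $[0,t)$, then $\psi^+$ vanishes on $[0,t+\delta)$.*

*Proof.* We have $\|h\|_{L^2}^2\le m\Lambda$, $\|\pi_\delta\|_{L^2}^2\le m$ and $m^2\le\Lambda$. So both $J_h\psi$ and $\psi^+$ have norm at most $\Lambda\|\psi\|$. The last assertion follows from the support of $\pi_\delta$.

Put $v=Y\psi$ and $v'=YJ_h\psi$. Lemma 4.1 gives

$$
v'=\hat h(A)bv+e',\qquad Y\psi^+=R_\delta bv'+e^+,
$$

where $e'$ and $e^+$ are the control integrals over $(0,\Lambda^{-1/2})$ and $(0,2\delta)$. Since $R_\delta$ factors through $S(\delta)$, we have $Y\psi^+\in\mathcal X$.

The vector to be estimated is $R_\delta g+e^+$, where

$$
g=bv'-\beta\Phi^2\beta v,\qquad\|g\|\le C\Lambda\|\psi\|.
$$

Let $P$ be multiplication by $1_{\{\rho<3r\}}$. Parts (b) and (c) of Lemma 3.3 give the required bound for $R_\delta(1-P)g$ and for $e^+$.

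Since $Pb=P\beta$,

$$
Pg=bP\Big((\hat h(A)-\Phi^2)\beta v+\hat h(A)(b-\beta)v+e'\Big).
$$

The first term is controlled by Lemma 3.2. In the other two, the heat semigroup acts for a time at most $\Lambda^{-1/2}$ on functions supported in $\{\rho\ge4r\}$. By (3.1),

$$
\|Pg\|\le C\Lambda\big(e^{-m}+e^{-r^2\Lambda^{1/2}/4}\big)\|\psi\|\le C\Lambda e^{-1/\delta}\|\psi\|.
$$

Lemma 3.3(a) now gives $[R_\delta Pg]\le C\delta^{-k-1}\Lambda e^{-1/\delta}\|\psi\|$. This suffices because $c\le1/2$. ∎

### 4.2 The main step

**Proposition 4.3.** *If $\psi\in\mathcal P$ and $Y\psi\in\mathcal X$, then $\mathcal BY\psi=0$.*

*Proof.* Let $\mathsf P(t)$ be this assertion restricted to processes vanishing on $[0,t)$. It holds for $t\ge T$, since then $Y\psi=0$. Set

$$
\kappa=\frac c{4k+4},\qquad\varepsilon=\frac\gamma{4k+4},\qquad\tau=\kappa\varepsilon .
$$

We prove that $\mathsf P(t+\tau)$ implies $\mathsf P(t)$ for every $t\ge0$. Finitely many applications then give $\mathsf P(0)$.

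Assume $\mathsf P(t+\tau)$. Suppose, for a contradiction, that $\psi_0$ vanishes on $[0,t)$, that $v_0=Y\psi_0\in\mathcal X$, and that $\mathcal Bv_0\ne0$. Below, constants may depend on $y,u,\psi_0$, but not on $\Lambda$ or $n$.

**Step 1: an approximate recursion.** For large $\Lambda$ define

$$
q=\Lambda^{-2k-3/2},\qquad N=\lceil\Lambda^\varepsilon\rceil,\qquad\delta_n=\frac{\kappa}{n\log\Lambda}\quad(1\le n\le N).
$$

Then

$$
2\le\delta_n^{-1}\le\Lambda^{2\varepsilon}\le m,\qquad\Lambda^ne^{-c/\delta_n}=q^{2n},\qquad\sum_{n=1}^N\delta_n\ge\frac{\kappa\log N}{\log\Lambda}\ge\tau . \tag{4.2}
$$

Put

$$
\psi_n=J_{\pi_{\delta_n}}J_h\psi_{n-1},\qquad v_n=Y\psi_n,\qquad w_n=\Phi\beta v_n,\qquad K_n=\Phi\beta R_{\delta_n}\beta\Phi ,
$$

and $w_0=\Phi\beta v_0$. The operators $K_n$ are self-adjoint, nonnegative and nondecreasing in $n$. By Lemma 4.2 and (4.2), we have $\|w_n\|\le C\Lambda^n$ and

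$$
\|w_n-K_nw_{n-1}\|\le\big[\,v_n-R_{\delta_n}\beta\Phi w_{n-1}\big]\le Cq^{2n}. \tag{4.3}
$$

**Step 2: the initial term is positive.** By (3.4), $\beta v_0\notin D(A^{k+1/2})$. Hence

$$
\sum_{j\ge0}2^{j(2k+1)}\big\|1_{[2^j,2^{j+1})}(A)\beta v_0\big\|^2=\infty .
$$

By the lower bound in (3.5), there are therefore arbitrarily large $\Lambda=2^j$ with

$$
\|w_0\|^2\ge\Lambda^{-2k-5/4}=\Lambda^{1/4}q. \tag{4.4}
$$

We use only such $\Lambda$ from now on.

By (3.3) and Lemma 3.3(c), we can write $v_0=S(\delta_1)g+e$ with $\|g\|\le C$ and

$$
\|\Phi\beta e\|\le Ce^{-c/\delta_1}\le Cq^2\le\tfrac12\|w_0\|.
$$

Thus

$$
\|w_0\|^2=\langle S(\delta_1)\beta\Phi w_0,g\rangle+\langle w_0,\Phi\beta e\rangle\le C\|S(\delta_1)\beta\Phi w_0\|+\tfrac12\|w_0\|^2 .
$$

Using $R_{\delta_1}\ge S(2\delta_1)$ and (4.4), we get for large $\Lambda$

$$
\langle K_1w_0,w_0\rangle\ge\|S(\delta_1)\beta\Phi w_0\|^2\ge C^{-1}\|w_0\|^4\ge2q\|w_0\|^2 .
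$$

Consequently

$$
\langle(K_1-q)w_0,w_0\rangle\ge q^2. \tag{4.5}
$$

**Step 3: the terminal term is negligible.** By Lemma 4.2 and (4.2), $\psi_N$ vanishes on $[0,t+\tau)$ and $v_N\in\mathcal X$. So $\mathsf P(t+\tau)$ gives $\mathcal Bv_N=0$. By (3.4), $\beta_0v_N\in D(A^{k+1})$.

Write

$$
w=w_{N-1},\qquad\tilde v=R_{\delta_N}\beta\Phi w,\qquad a=\langle K_Nw,w\rangle=\|R_{\delta_N}^{1/2}\beta\Phi w\|^2 .
$$

Since $R_{\delta_N}\le S(\delta_N)$ and $2\varepsilon(k+1)=\gamma/2<1/12$,

$$
\|\tilde v\|_{H^{2k+2}}\le C\|A^{k+1}R_{\delta_N}^{1/2}\|\sqrt a\le C\delta_N^{-k-1}\sqrt a\le C\Lambda^{1/12}\sqrt a .
$$

Now decompose

$$
K_Nw=\Phi\beta\tilde v=\Phi\beta_0v_N+\Phi\beta_0(\tilde v-v_N)+\Phi\beta_1\tilde v .
$$

The second term has norm at most $Cq^{2N}$, by (4.3). The third has norm at most $Ce^{-m}\Lambda^N\le Cq^{2N}$, by Lemma 3.3(a) and (4.2). For the first, (3.5) with $j=k+1$ and (4.3) give

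$$
\|\Phi\beta_0v_N\|\le C\Lambda^{-k-1}\|\beta_0v_N\|_{H^{2k+2}}\le C\Lambda^{-k-11/12}\sqrt a+Cq^{2N}.
$$

As $\sqrt q=\Lambda^{-k-3/4}$, for large $\Lambda$ we obtain

$$
\|K_Nw\|\le\tfrac12\sqrt{qa}+Cq^{2N}.
$$

Expanding $\|(K_N-q)w\|^2\ge0$ then yields

$$
q\langle(K_N-q)w,w\rangle\le\|K_Nw\|^2-qa\le Cq^{4N}. \tag{4.6}
$$

**Step 4: conclusion.** Apply Lemma 2.1 to $w_0,\dots,w_{N-1}$, and use $K_{N-1}\le K_N$. By (4.3), (4.5) and (4.6),

$$
q^2\le Cq^{-2(N-1)}q^{4N-1}+C\sum_{n\ge1}q^{1-2n}q^{4n}\le Cq^3 .
$$

This is false for large $\Lambda$, since $q\to0$. ∎

**Corollary 4.4.** *Let $t_0\ge0$, let $\eta$ be bounded and $\mathcal F_{t_0}$-measurable, and put $v(t)=\mathbb E[\eta\,y(t_0+t)]$. Then $\mathcal Bv(t)=0$ for all $t>0$.*

*Proof.* With $\bar u(t)=\mathbb E[\eta\,u(t_0+t)]$, we have

$$
v(t)=S(t)v(0)+\int_0^tS(t-\sigma)\bar u(\sigma)\,d\sigma. \tag{4.7}
$$

By Lemma 3.1(a), the map $t\mapsto\chi v(t)$ is continuous from $(0,\infty)$ into every $H^j(G)$.

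For $\zeta\in C_c^\infty(0,\infty)$, the process $\psi(t)=\eta\,\zeta(t-t_0)$ lies in $\mathcal P$. By (4.7), $Y\psi=\int\zeta(t)v(t)\,dt$ lies in $\mathcal X$. Proposition 4.3 gives $\int\zeta(t)\mathcal Bv(t)\,dt=0$, and $\zeta$ is arbitrary. ∎

## 5. Proofs of the negative results

### Proof of Theorem 1.2

**Step 1: $b$ preserves all compatibility conditions at $\Gamma$.** Suppose (3.2) holds. Choose $y_0\in\mathcal D$ with $\mathcal By_0\ne0$, and a control driving it to zero. Corollary 4.4 gives $\mathcal B\,\mathbb Ey(t)=0$ for $t>0$. But (4.7) and Lemma 3.1(a) show that $\beta\,\mathbb Ey(t)\to\beta y_0$ in $H^{2k+2}$ as $t\to0$. This is a contradiction. Therefore $\beta\mathcal D\subset\mathcal D$, that is,

$$
\Delta^j(bv)|_\Gamma=0\qquad\text{for all }v\in\mathcal D,\ j\ge0. \tag{5.1}
$$

**Step 2: test functions.** Fix $p\in\Gamma$. Choose Euclidean coordinates in which $p=0$ and the inner normal at $p$ is $e_d$. Let $\mu=(\mu',\mu_d)$ be a multi-index with $\mu_d$ odd. We claim that some $v\in\mathcal D$ satisfies

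$$
v(x)=x^\mu+O(|x|^{|\mu|+1}). \tag{5.2}
$$

Take boundary normal coordinates $(\xi,\rho)=x+O(|x|^2)$. For a formal series $v=\sum_lv_l(\xi)\rho^l$, the trace $\Delta^iv|_{\rho=0}$ equals $(2i)!\,v_{2i}$ plus a linear differential expression in $v_0,\dots,v_{2i-1}$. We may therefore prescribe the odd coefficients, and choose the even ones so that all these traces vanish.

Let $v_{\mu_d}$ be $\xi^{\mu'}$ times a cutoff equal to $1$ near $0$, and let the other odd coefficients be zero. By Borel's lemma, the resulting series is the normal Taylor series of some $v\in C^\infty(\overline G)$ supported near $p$. Then $v\in\mathcal D$.

Let $Q$ be the lowest nonzero homogeneous part of the Taylor series of $v$ in $(\xi,\rho)$ at $0$. The operator $\Delta$ differs from $\Delta_0=\Delta_\xi+\partial_\rho^2$ by terms that lower the order of vanishing at $0$ by at most one. Hence $\Delta_0^iQ|_{\rho=0}=0$ for all $i$. By induction, $\partial_\rho^{2i}Q|_{\rho=0}=0$ for all $i$, so $Q$ is odd in $\rho$. The part of the Taylor series that is odd in $\rho$ is exactly $\xi^{\mu'}\rho^{\mu_d}$. So $Q=\xi^{\mu'}\rho^{\mu_d}$, which proves (5.2).

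**Step 3: evenness.** Define differential operators near $\Gamma$ by $P_0=b$ and $P_{j+1}=\Delta P_j-P_j\Delta$. Each $P_j$ is a linear combination of the operators $\Delta^{j-i}b\Delta^i$. By (5.1), $P_jv|_\Gamma=0$ for $v\in\mathcal D$. By induction on $j$,

$$
P_j=2^j\sum_{|\alpha|=j}\frac{j!}{\alpha!}(\partial^\alpha b)\,\partial^\alpha+\text{terms of order less than }j .
$$

For $j=|\mu|$ and $v$ as in (5.2), this gives $0=P_jv(0)=2^jj!\,\partial^\mu b(0)$. So $b$ is even along $\Gamma$.

**Step 4: curvature.** Let $d\ge2$, and let $\Sigma\subset\Gamma$ be the open set where all principal curvatures are nonzero. By evenness, the symmetric form $D^jb$ vanishes on $\Gamma$ whenever an odd number of its arguments equal $\nu$ and the others are tangent.

Let $e$ be a unit principal direction at $p\in\Sigma$. Along the geodesic $x(t)$ of $\Gamma$ with $x(0)=p$ and $x'(0)=e$, we have $\nu'(0)=\varkappa e$ and $x''(0)=-\varkappa\nu$, where $\varkappa\ne0$. Differentiating $Db(\nu)=0$ gives

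$$
D^2b(e,\nu)+\varkappa\,Db(e)=0 .
$$

The first term vanishes by evenness. The principal directions span the tangent space, so $Db=0$ on $\Sigma$.

Now suppose that $D^{j-1}b=0$ on $\Sigma$ for some $j\ge2$. Then $D^jb$ vanishes on $\Sigma$ whenever one argument is tangent. Only $D^jb(\nu^j)$ remains, where $\nu^j$ denotes $j$ copies of $\nu$. For odd $j$ it vanishes by evenness. For even $j$, differentiate $D^jb(\nu^{j-1},x'(t))=0$ at $t=0$:

$$
D^{j+1}b(\nu^{j-1},e,e)+(j-1)\varkappa\,D^jb(\nu^{j-2},e,e)-\varkappa\,D^jb(\nu^j)=0 .
$$

The first term vanishes by evenness, and the second because $e$ is tangent. Hence $D^jb=0$ on $\Sigma$, which completes the induction. ∎

### Proof of Theorem 1.1, parts 2 and 3

Part 2 is contained in Theorem 1.2.

For part 3, suppose that $b$ is even along $\Gamma$. At a point of $\Gamma$ farthest from the origin, all principal curvatures are nonzero. Step 4 above used only evenness, so all derivatives of $b$ of positive order vanish at that point. Since $b$ is analytic and $G$ is connected, $b$ is constant. ∎

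### Proof of Theorem 1.3

For $v\in\mathcal D$ we have $\Delta(bv)|_\Gamma=2\,\partial_\nu b\,\partial_\nu v$. By Hopf's lemma, this is not identically zero when $v$ is the first eigenfunction. So (3.2) holds with $k=1$. The approximation (3.3) extends the formula $\mathcal Bv=2\,\partial_\nu b\,\partial_\nu v$ to $v\in\mathcal X$.

Let $v(t)$ be as in Corollary 4.4. It solves the heat equation in $(0,\infty)\times G_\Gamma$ and is smooth up to $\Gamma$. Its Cauchy data vanish on the nonempty open set $\{\partial_\nu b\ne0\}\subset\Gamma$. Its extension by zero across a small piece of this set solves the heat equation, and so is analytic in $x$. Hence $v(t)=0$ on $G_\Gamma$.

Letting $t\to0$ gives $\mathbb E[\eta\,y(t_0)]=0$ on $G_\Gamma$ for every bounded $\mathcal F_{t_0}$-measurable $\eta$. Thus $y(t_0)=0$ on $G_\Gamma$ a.s. ∎

### Proof of Corollary 1.4

Suppose $\omega$ avoids $\Gamma$, and take $y_0=1$. Let $F_n$ be the set of $b\in C^l(\overline G)$ for which some control with $\|u\|\le n$ gives $y(n)=0$. Every $b$ for which (1.1) is null controllable lies in some $F_n$.

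By Gronwall's lemma, the bounded linear map $(y_0,u)\mapsto y(n)$ depends continuously on $b\in L^\infty$ in operator norm. Passing to weak limits of controls shows that $F_n$ is closed.

By Theorem 1.3, $F_n$ contains no polynomial with $\partial_\nu b\not\equiv0$ on $\Gamma$. Such polynomials are dense in $C^l(\overline G)$. So $F_n$ is nowhere dense. ∎

## 6. The positive result

Let $\partial G$ and $b$ be analytic. We first suppose that $\omega$ reaches *every* component of $\partial G$. We may assume $T\le1$.

In this section spaces are complexified. We write $\|z\|_O^2=\mathbb E\int_O|z|^2dx$ and $\|z\|=\|z\|_G$. The adjoint equation is

$$
dz=-(\Delta z+bZ)\,dt+Z\,dW,\qquad z|_{\partial G}=0,\qquad z(T)\in L^2(\mathcal F_T;H).
$$

By the standard duality (see [17]), it suffices to prove that

$$
\|z(0)\|\le e^{C/T}\mathcal O,\qquad\text{where }\ \mathcal O^2=\int_0^T\|z(t)\|_\omega^2\,dt. \tag{6.1}
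$$

For $t<t'$, let $U:L^2(\mathcal F_t;H)\to L^2(\mathcal F_{t'};H)$ be the solution operator of (1.1) with $u=0$. Itô's formula gives $z(t)=U^*z(t')$. In particular, $\|z(t)\|\le C\|z(t')\|$.

### 6.1 Analyticity along tangent flows

Let $X$ be a real analytic vector field near $\overline G$, tangent to $\partial G$. Its flow $\varphi_\theta$ preserves $\overline G$. Define

$$
\mathcal T_\theta f=(\det D\varphi_\theta)^{1/2}f\circ\varphi_\theta .
$$

This is a unitary group on $H$ and a strongly continuous group on $V=H_0^1(G)$. On $V$ its generator is $L=X\cdot\nabla+\frac12\operatorname{div}X$.

**Lemma 6.1.** *There are $r_0,C_0>0$ such that, for all $0\le t<t'\le T$ and all adjoint solutions, the map $\theta\mapsto\mathcal T_\theta z(t)$ extends holomorphically to the strip $|\operatorname{Im}\theta|<r_0$. The extension has norm at most $e^{C_0/(t'-t)}\|z(t')\|$.*

*Proof.* For real $\theta$ and $f,g\in V$, a change of variables gives

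$$
a_\theta(f,g):=\int_G\nabla\mathcal T_{-\theta}f\cdot\overline{\nabla\mathcal T_{-\theta}g}\,dx=\int_GM_\theta(\nabla f-fp_\theta)\cdot(\nabla\bar g-\bar gp_\theta)\,dx,
$$

where $M_\theta=(D\varphi_\theta^{\top}D\varphi_\theta)^{-1}$ and $p_\theta=\frac12\nabla\log\det D\varphi_\theta$. Also, $\mathcal T_\theta b\mathcal T_{-\theta}$ is multiplication by $b_\theta=b\circ\varphi_\theta$.

By analyticity, $M_\theta$, $p_\theta$ and $b_\theta$ extend to bounded holomorphic $L^\infty(G)$-valued functions on a disc $|\theta|<r_0$. Since $M_0=I$, after shrinking $r_0$ we have

$$
\operatorname{Re}a_\theta(f,f)\ge\tfrac12\|\nabla f\|_{L^2}^2-C\|f\|_{L^2}^2 .
$$

Let $\ell=t'-t$ and $\vartheta(\sigma)=\theta(t'-\sigma)/\ell$. For complex $|\theta|<r_0$ and $\eta\in L^2(\mathcal F_t;H)$, consider on $[t,t']$ the equation

$$
d\langle\tilde y,g\rangle=-\Big(a_{\vartheta(\sigma)}(\tilde y,g)+\frac\theta\ell\langle L\tilde y,g\rangle\Big)d\sigma+\langle b_{\vartheta(\sigma)}\tilde y,g\rangle\,dW\quad(g\in V),\qquad\tilde y(t)=\eta. \tag{6.2}
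$$

This linear equation is coercive, so it has a unique variational solution [13, Theorem 4.2.4]. The same is true with square-integrable adapted sources, $V^*$-valued in the drift and $H$-valued in the diffusion, and the solution depends boundedly on them. The coefficients are holomorphic in $\theta$ in operator norm. A Neumann series about each point of the disc therefore shows that $U_\theta:\eta\mapsto\tilde y(t')$ is holomorphic in $\theta$.

Itô's formula and Young's inequality give $\frac d{d\sigma}\|\tilde y\|^2\le C\ell^{-2}\|\tilde y\|^2$. Hence $\|U_\theta\|\le e^{C_0/\ell}$.

Now let $\theta$ be real, and let $y$ be the uncontrolled solution with $y(t)=\mathcal T_{-\theta}\eta$. Test its equation with $\sigma\mapsto\mathcal T_{-\vartheta(\sigma)}g$, which is continuous in $V$ and $C^1$ in $H$. This shows that $\mathcal T_{\vartheta(\sigma)}y(\sigma)$ solves (6.2). Thus $U_\theta=U\mathcal T_{-\theta}$, and

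$$
\mathcal T_\theta z(t)=(U_{\bar\theta})^*z(t').
$$

The right side is holomorphic on the disc and satisfies the required bound. The group law and unitarity extend it to the strip with the same bound. ∎

### 6.2 Propagation of smallness

Let $-\Delta\Theta=1$ in $G$ and $\Theta=0$ on $\partial G$. The function $\Theta$ extends analytically across $\partial G$ [18]. It is positive in $G$, and $\nabla\Theta\ne0$ on $\partial G$ by Hopf's lemma. Consider the finitely many fields

$$
\Theta\,\partial_i,\qquad(\partial_i\Theta)\,\partial_j-(\partial_j\Theta)\,\partial_i .
$$

They are analytic and tangent to $\partial G$. They span $\mathbb R^d$ at interior points, and the tangent space at boundary points. So the orbits of the group generated by their flows are open in $G$ or in $\partial G$. By connectedness, the orbits are $G$ and the components of $\partial G$.

Choose $r_0,C_0$ valid for all these fields, and put $\mathcal M=e^{C_0/(t'-t)}\|z(t')\|$. Call $p\in\overline G$ *good* if there are a neighbourhood $O$ of $p$ in $\overline G$ and $\alpha\in(0,1]$ such that

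$$
\|z(t)\|_O\le\|z(t)\|_\omega^\alpha\,\mathcal M^{1-\alpha}
$$

for all adjoint solutions and all $t<t'$. Since $\omega$ is open and reaches every boundary component, each orbit contains a good point.

We claim that the flows preserve goodness. Let $p$ be good, with neighbourhood $O$, and fix one of the fields. Choose a smaller neighbourhood $O'$ and a compact interval $I$ around $0$ such that $\varphi_\theta(O')\subset O$ for $\theta\in I$. By Lemma 6.1, the function

$$
F(\theta)=1_{O'}\mathcal T_\theta z(t)
$$

is holomorphic on the strip and bounded there by $\mathcal M$. For real $\theta$ we have $\|F(\theta)\|=\|z(t)\|_{\varphi_\theta(O')}$.

Apply the two-constants theorem to the subharmonic function $\log\|F\|$ on the strip slit along $I$. For each real $\theta_0$ it gives $\alpha'\in(0,1]$, independent of $z,t,t'$, such that

$$
\|z(t)\|_{\varphi_{\theta_0}(O')}\le\|z(t)\|_O^{\alpha'}\,\mathcal M^{1-\alpha'}.
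$$

So $\varphi_{\theta_0}(p)$ is good, as claimed.

Every point of $\overline G$ is therefore good. Since $\|z(t)\|_\omega\le\mathcal M$, the exponents may be decreased. By compactness there is $\alpha\in(0,1)$ with

$$
\|z(t)\|\le e^{C/(t'-t)}\,\|z(t)\|_\omega^\alpha\,\|z(t')\|^{1-\alpha}. \tag{6.3}
$$

### 6.3 Observability

We iterate (6.3), as in [3, 16]. Put $t_j=T\big(1-(1-\alpha/2)^j\big)$ and $\ell_j=t_{j+1}-t_j$. Choose $t\in(t_j,t_j+\ell_j/2)$ with $\|z(t)\|_\omega^2\le2\mathcal O^2/\ell_j$, and apply (6.3) with $t'=t_{j+1}$. This gives

$$
\|z(t_j)\|\le e^{C/\ell_j}\,\mathcal O^\alpha\,\|z(t_{j+1})\|^{1-\alpha}.
$$

After $J$ iterations,

$$
\|z(0)\|\le\exp\Big(C\sum_{j<J}\frac{(1-\alpha)^j}{\ell_j}\Big)\,\mathcal O^{1-(1-\alpha)^J}\,\|z(t_J)\|^{(1-\alpha)^J}.
$$

The sum is at most $C/T$, and $\|z(t_J)\|$ is bounded. Letting $J\to\infty$ proves (6.1).

### 6.4 Proof of Theorem 1.1, part 1

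If every component is active, we have just proved the result.

Suppose $b$ is constant. Multiply a deterministic null-controlled trajectory of the heat equation, and its control, by $e^{bW(t)-b^2t/2}$. This gives a null-controlled trajectory of (1.1), with the classical cost $Ce^{C/T}$. This case needs only a smooth boundary.

By part 3, the only remaining case is $d=1$ with an inactive endpoint. We may take $G=(0,1)$ and $b$ even at $0$. The even extension of $b$ is then analytic near $[-1,1]$.

* If the endpoint $1$ is active, then $\omega\cup(-\omega)$ reaches both endpoints of $(-1,1)$. Drive the odd extension of $y_0$ to zero on that interval. The odd parts of the state and of the control solve the same equation, and their restrictions to $(0,1)$ solve (1.1).
* If the endpoint $1$ is also inactive, then $b$ extends to an even analytic function on the circle $\mathbb R/2\mathbb Z$. Sections 6.1–6.3 apply on the circle with $X=\partial_x$; this is the case treated in [16]. Taking odd parts again gives the result. ∎
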